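\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cat}{cat}
\def\Z{{\mathbb Z}}
\def\zp{\Z[\pi]}
\def\gf{\varphi}
\def\pa{\partial}

\begin{document}

\title[Manifolds of LS category two]{Manifolds of
Lusternik--Schnirelmann category two, without local coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Dranishnikov, Katz and Rudyak
that a closed manifold of Lusternik--Schnirelmann category~$2$, other
than a surface, has free fundamental group. Ordinary Poincar\'e
duality in the universal cover exhibits the augmentation ideal of the
group as a direct summand of a free module, so that Stallings' theorem
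applies. No local coefficients, cup products or category weight are
needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our convention for the Lusternik--Schnirelmann category (LS category)
is that $\cat M\le k$ if $M$ is a union of $k+1$ open sets whose
inclusions in $M$ are null-homotopic. Manifolds are topological and
have no boundary. They need not be orientable or triangulable.

In 1992, J.~G\'omez-Larra\~naga and F.~Gonz\'alez-Acu\~na \cite{GG}
showed that the LS category of a closed $3$-manifold is determined by
its fundamental group; another treatment is given in \cite{OR}. The
value~$2$ occurs only for free groups, and they conjectured that the
same holds in higher dimensions. This was confirmed by
A.~Dranishnikov, M.~Katz and Yu.~Rudyak.

\begin{thm}[\cite{DKR}]\label{t:main}
Let $M$ be a closed connected manifold with $\cat M\le 2$. If
$\dim M\ne 2$, then the group $\pi=\pi_1(M)$ is free.
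\end{thm}

The proof in \cite{DKR} is carried out in cohomology with local
coefficients. If $\pi$ is not free, the Stallings--Swan theorem and
dimension shifting give a nonzero $2$-dimensional class on $K(\pi,1)$,
which survives in $M$. Twisted Poincar\'e duality, together with a
universal class that detects twisted homology, supplies a second class
whose cup product with the first is nonzero. The theory of category
weight, adapted to local coefficients from \cite{CLOT}, then yields
$\cat M\ge 3$. In a variant also indicated in \cite{DKR}, the first
class is the square of the Berstein--\v Svarc class, which is nonzero
by \cite{DR}. We know of no other earlier proof valid in all
dimensions.

The purpose of this note is to prove Theorem~\ref{t:main} using only
integral singular homology and cohomology. Besides elementary covering
space theory, we use barycentric subdivision and Poincar\'e duality
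for oriented manifolds, both as in Hatcher's textbook \cite{Ha}. The
one further input, which we share with \cite{DKR}, is that groups of
cohomological dimension at most~$1$ are free.

Here is the idea. The three sets that cover $M$ lift to a cover of the
universal covering space $X$. Its nerve $N$ is a complex of dimension
at most~$2$ on which $\pi$ acts freely. A triangle of $N$ determines a
compactly supported $2$-cocycle on $X$. The dual cycle lies in a
null-homotopic set and has positive dimension, so the cocycle has a
compactly supported primitive. We use these primitives to correct the
natural map from $1$-chains of $X$ to $1$-chains of $N$, so that its
value on a path depends only on the endpoints. The corrected map
embeds the augmentation ideal of $\pi$ in $C_1(N)$ as a direct
summand.

The plan of combining duality with Stallings' theorem is due to
\cite{DKR}. Nerves of lifted covers are a standard tool, see
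e.g.~\cite[Section~4]{LS}, and a nerve argument in dimension~$3$
appears in \cite[Section~4.2]{BBBMP}. Lemma~\ref{l:primitive} is a
compactly supported analogue of an observation of M.~Farber and
D.~Sch\"utz \cite[Corollary~5]{FS}: in a closed manifold, a homology
class below the top dimension can be represented away from any closed
set with a null-homotopic neighborhood. Our last step is related to an
argument in \cite[Section~3]{DR}, where the vanishing of a power of
the Berstein--\v Svarc class produces a splitting of modules.

Section~\ref{s:compact} contains the results that we quote and a lemma
on compact supports. The nerve is described in Section~\ref{s:nerve},
and Theorem~\ref{t:main} is proved in Section~\ref{s:proof}.

\section{Cohomology with compact supports}\label{s:compact}

All chains and cochains have integer coefficients. Given an open cover
of a space $X$, call a singular simplex {\em small\/} if its image
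lies in a member of the cover. The small simplices span a subcomplex
$C'_*(X)$ of the singular complex $C_*(X)$. By barycentric subdivision
\cite[Proposition~2.21 and its proof]{Ha}, the inclusion of this
subcomplex induces an isomorphism in homology, and there is a chain
retraction $\rho\colon C_*(X)\to C'_*(X)$ that takes each simplex to a
chain lying in its image.

We say that a cochain is {\em supported in\/} $T\subset X$ if it
vanishes on every simplex whose image misses $T$. The singular
cochains supported in compact sets form a complex, with cohomology
$H^*_c(X)$. If $V$ is an open subset of a manifold $X$, the excision
isomorphisms $H^k(V,V\setminus T)\cong H^k(X,X\setminus T)$, for
compact $T\subset V$, define a map $H^k_c(V)\to H^k_c(X)$.

\begin{thm}[{\cite[Theorem 3.35 and Lemma 3.36]{Ha}}]\label{t:PD}
For an oriented $n$-manifold $X$ there are isomorphisms
$H^k_c(X)\cong H_{n-k}(X)$, natural with respect to inclusions of open
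subsets.
\end{thm}

\begin{lemma}\label{l:primitive}
Let $V$ be an open subset of an oriented $n$-manifold $X$ such that
the map $H_{n-2}(V)\to H_{n-2}(X)$ is zero. Let
$c\colon C'_2(X)\to\Z$ be a cocycle supported in a compact set
$T\subset V$. Then $c=a\pa$ for some cochain $a\colon C'_1(X)\to\Z$
supported in a compact subset of~$X$.
\end{lemma}

\begin{proof}
The singular cocycle $c\rho$ is supported in $T$, so its class lies in
the image of $H^2_c(V)\to H^2_c(X)$. This map is zero by
Theorem~\ref{t:PD}. Hence $c\rho$ is the coboundary of a compactly
supported cochain. Let $a$ be the restriction of that cochain to
$C'_1(X)$.
\end{proof}

We also need one fact about groups. Let $I(\pi)$ be the kernel of the
augmentation $\zp\to\Z$. If $I(\pi)$ is projective, then
$0\to I(\pi)\to\zp\to\Z\to 0$ is a projective resolution, and $\pi$
has cohomological dimension at most~$1$. Such groups are free, by
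Stallings in the finitely generated case (which suffices here) and by
Swan in general. We use the result in the following form.

\begin{thm}[\cite{St,Sw}]\label{t:stallings}
If $I(\pi)$ is a direct summand of a free $\zp$-module, then $\pi$ is
a free group.
\end{thm}

\section{The nerve of a lifted cover}\label{s:nerve}

Let $M$ be a closed connected manifold with universal covering
$p\colon X\to M$ and deck group $\pi$. Recall that the action is free
and proper: a compact subset of $X$ meets only finitely many
translates of any compact set.

Suppose that $M$ is covered by nonempty open sets $U_0,U_1,U_2$ over
which $p$ has continuous sections $s_i\colon U_i\to X$. Shrink the
cover to a cover by nonempty compact sets $K_i\subset U_i$, and put
$T_i=s_i(K_i)$.

\begin{definition}
The {\em tiles\/} are the compact sets $gT_i$, regarded as a family
indexed by the pairs $(g,i)\in\pi\times\{0,1,2\}$. We call $i$ the
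{\em color\/} of $gT_i$. The {\em nerve\/} $N$ is the simplicial
complex whose vertices are the tiles and whose simplices are the sets
of tiles with a common point.
\end{definition}

The tiles form a locally finite cover of $X$, and distinct tiles of
the same color are disjoint. So the vertices of a simplex of $N$ have
different colors. It follows that $\dim N\le 2$. It also follows that
an element of $\pi$ preserving a simplex fixes its vertices, and is
therefore trivial. Hence the groups $C_k(N)$ of oriented simplicial
chains are free $\zp$-modules.

For $x\in X$, let $O_x$ be the complement of the union of the tiles
that do not contain $x$. By local finiteness, $O_x$ is an open
neighborhood of $x$. From now on, ``small'' refers to the
$\pi$-invariant open cover $\{O_x\}$. Thus a singular simplex is small
exactly when the tiles that meet its image have a common point.

Let $v(x)$ be the tile of least color containing $x$, so that
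$v(gx)=gv(x)$. For a small simplex $\sigma$ with vertices
$x_0,\dots,x_k$, the tiles $v(x_j)$ span a simplex of $N$. We
therefore obtain a chain map of $\zp$-complexes
\begin{equation}\label{e:phi}
\gf\colon C'_*(X)\to C_*(N),\qquad
\gf(\sigma)=[v(x_0),\dots,v(x_k)].
\end{equation}
As usual, the bracket is alternating, and it is zero if a vertex is
repeated.

\section{Manifolds covered by three open sets}\label{s:proof}

We now prove a statement slightly more general than
Theorem~\ref{t:main}.

\begin{thm}\label{t:three}
Let $M$ be a closed connected $n$-manifold, $n\ge 3$, covered by
nonempty open sets $U_0,U_1,U_2$ over which the universal covering
$X\to M$ has sections $s_0,s_1,s_2$. If $s_0$ induces the zero map
$H_{n-2}(U_0)\to H_{n-2}(X)$, then $\pi=\pi_1(M)$ is free.
\end{thm}

\begin{proof}
We keep the notation of Section~\ref{s:nerve}. First we construct a
$\zp$-homomorphism $h\colon C'_1(X)\to C_2(N)$ such that
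\begin{equation}\label{e:h}
h\pa=\gf\quad\text{on } C'_2(X).
\end{equation}

Let $\tau_1,\dots,\tau_m$ be the finitely many triangles of $N$ having
$T_0$ as a vertex, oriented by the order of colors. Every triangle has
exactly one vertex of color~$0$, so the translates $g\tau_j$ form a
$\Z$-basis of $C_2(N)$. For a small $2$-simplex $\sigma$, let
$c_j(\sigma)\in\Z$ be the coefficient of $\tau_j$ in $\gf(\sigma)$.
Since $\gf$ is equivariant,
\begin{equation}\label{e:expand}
\gf(\sigma)=\sum_{j=1}^m\sum_{g\in\pi}c_j(g^{-1}\sigma)\,g\tau_j .
\end{equation}
As $C_3(N)=0$, we have $\gf\pa=\pa\gf=0$ on $C'_3(X)$, so each $c_j$
is a cocycle. By \eqref{e:phi}, it is supported in the compact subset
$T_0$ of the open set $V=s_0(U_0)$. The manifold $X$ is simply
connected, hence orientable, and $s_0$ is a homeomorphism onto $V$.
Lemma~\ref{l:primitive} therefore gives compactly supported cochains
$a_j$ with $c_j=a_j\pa$. For a small $1$-simplex $\gamma$, put
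\[
h(\gamma)=\sum_{j=1}^m\sum_{g\in\pi}a_j(g^{-1}\gamma)\,g\tau_j .
\]
The sum is finite because the action is proper. The map $h$ is
equivariant by construction, and \eqref{e:h} follows from
\eqref{e:expand}.

Now consider the $\zp$-homomorphism
\[
\theta=\gf-\pa h\colon C'_1(X)\to C_1(N).
\]
By \eqref{e:h} we have $\theta\pa=\gf\pa-\pa\gf=0$. Since $H_1(X)=0$,
it follows that $\theta$ vanishes on all cycles of $C'_1(X)$.

Fix a point $x\in T_0$, and note that $v(x)=T_0$. For $\xi\in I(\pi)$,
the coefficients of the $0$-chain $\xi x$ add up to zero, so
$\xi x=\pa z$ for some $z\in C'_1(X)$. The element
$\psi(\xi)=\theta(z)$ does not depend on the choice of $z$. This
defines a $\zp$-homomorphism $\psi\colon I(\pi)\to C_1(N)$, and
\begin{equation}\label{e:split}
\pa\psi(\xi)=\pa\gf(z)=\gf(\xi x)=\xi T_0 .
\end{equation}
Finally, define a $\zp$-homomorphism $r\colon C_0(N)\to\zp$ by
$r(gT_i)=g$. Then $r\pa$ takes each edge to a difference of two group
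elements, and so maps $C_1(N)$ into $I(\pi)$. By \eqref{e:split}, the
composition
\[
I(\pi)\xrightarrow{\ \psi\ }C_1(N)\xrightarrow{\ r\pa\ }I(\pi)
\]
is the identity. Thus $I(\pi)$ is a direct summand of the free module
$C_1(N)$, and $\pi$ is free by Theorem~\ref{t:stallings}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $n=\dim M$. If $n\le 1$, then $M$ is a point or a circle, so
assume that $n\ge 3$. Cover $M$ by three nonempty open sets $U_i$ with
null-homotopic inclusions, repeating a set if fewer suffice. Lift each
null-homotopy to $X$, starting from its constant end. This gives
null-homotopic sections $s_i\colon U_i\to X$. Since $n-2>0$, the map
$s_0$ is zero on $H_{n-2}$, and Theorem~\ref{t:three} applies.
\end{proof}

\begin{rem}
The following picture motivates the proof but is not used in it.
Imagine that the tiles meet along their boundaries, in general
position. The three tiles of $\tau_j$ then intersect in a compact
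$(n-2)$-cycle $Z_j\subset T_0$, and $c_j$ counts intersections
with~$Z_j$. Contracting $T_0$ in $X$ sweeps out a compact chain
bounded by $Z_j$, and $a_j$ counts intersections with this chain. So
the value of $h$ on a loop records its linking numbers with all the
cycles $gZ_j$. On a surface, $Z_j$ is a finite set of signed points
and need not bound. This is why surfaces are excluded from
Theorem~\ref{t:main}.
\end{rem}

\end{document}
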